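\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
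\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Nonemptiness of graded quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion for the nonemptiness of graded Nakajima quiver
varieties, valid for every quiver and every grading by an abelian group, and
deduce a saturation theorem. As applications, we describe product monomial
crystals of type ADE by linear inequalities, as conjectured by Kamnitzer,
Tingley, Webster, Weekes, and Yacobi, and we prove convexity results for
$q$-characters of standard modules and for multigraded Hilbert functions in two
variables.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which dimension vectors occur in the fixed locus of a
diagonalizable group acting on a Nakajima quiver variety through a grading. The
action is allowed to rescale the symplectic form, and this is the case of
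interest in applications. We work over the complex numbers.

\subsection{Quiver varieties and their fixed loci}
\label{subsection-setup}

Let $Q$ be a finite quiver with vertex set $Q_0$; loops and multiple edges are
allowed. Let $H$ be the set of arrows of its double, with reversal
$h \mapsto \bar h$. Set $\varepsilon(h) = 1$ and $\varepsilon(\bar h) = -1$ for
each arrow $h$ of $Q$. A \emph{grading} consists of an abelian group $G$, an
element $\hbar \in G$, and a function $\deg \colon H \to G$ such that
$\deg h + \deg \bar h = \hbar$ for all $h$.

A grading determines a quiver $\Gamma$ with vertex set $I = Q_0 \times G$. It has
an arrow $a = (h,g)$ from $(i,g)$ to $(j, g + \deg h)$ for each
$h \colon i \to j$ in $H$ and each $g \in G$. We write $\tau$ for the automorphism
of $\Gamma$ given by translation by $\hbar$, and set
\begin{equation*}
a^* = (\bar h, g + \deg h), \qquad \varepsilon(a) = \varepsilon(h).
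\end{equation*}
Thus if $a \colon x \to y$, then $a^* \colon y \to \tau x$. Let $\Lambda$ be the
free abelian group with basis $(e_x)_{x \in I}$, and let
$\Lambda_+ \subset \Lambda$ consist of the vectors with nonnegative entries.

For $v, w \in \Lambda_+$, choose $I$-graded vector spaces $V$ and $W$ with these
dimension vectors. Consider linear maps $B_a \colon V_x \to V_y$ for
$a \colon x \to y$, together with $\iota_x \colon W_x \to V_{\tau x}$ and
$\jmath_x \colon V_x \to W_x$, such that
\begin{equation}
\label{eq-moment}
\sum_{a \colon x \to y} \varepsilon(a) B_{a^*} B_a + \iota_x \jmath_x = 0
\quad \text{for all } x \in I .
\end{equation}
Such a triple is \emph{stable} if $\ker \jmath$ contains no nonzero $B$-invariant
graded subspace. The \emph{graded quiver variety} $\fM(v,w)$ is the quotient of the
space of stable triples by $\prod_x \GL(V_x)$.

When $G = 0$, these are the quiver varieties of \cite{Nak98}. If moreover $Q$ has
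no loops, then $\fM(v,w)$ is nonempty exactly when $v$ labels a weight of the
integrable module with highest weight $w$ over the Kac--Moody algebra of $Q$
\cite{Nak98}. For quivers with loops, a criterion in terms of roots follows from
\cite{CB}.

For finitely generated $G$, the fixed locus of $\Hom(G, \bC^\times)$ on an ordinary
quiver variety is a disjoint union of varieties $\fM(v,w)$. The gradings by $\bZ$
and $\bZ/m$ with all arrows in degree $1$ give the graded and cyclic quiver
varieties of \cite{Nak01, Nak04}. If $\hbar \neq 0$, the relevant Euler form is not
symmetric, and the Weyl group arguments of the ungraded case are unavailable. Our
first result is that nonemptiness is nonetheless a convex condition.

\begin{theorem}
\label{theorem-saturation}
Let $Q$ be any finite quiver with any grading, and let $v, w \in \Lambda_+$.
\begin{enumerate}
\item \label{sat-1} If $\fM(kv, kw)$ is nonempty for some integer $k \geq 1$, then
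$\fM(v,w)$ is nonempty.
\item \label{sat-2} The set
$\Sigma(w) = \{ v \in \Lambda_+ \mid \fM(v,w) \neq \varnothing \}$ contains every
lattice point of its convex hull in $\Lambda \otimes \bR$.
\end{enumerate}
\end{theorem}

\subsection{Inequalities, monomials, and Hilbert functions}

For $v, w \in \Lambda$ and $x \in I$, define
\begin{equation*}
r_x(v,w) = w_x + \sum_{a \colon x \to y} v_y - v_x - v_{\tau x}.
\end{equation*}
We also define a bilinear form on $\Lambda \times \Lambda$ by
\begin{equation}
\label{eq-pairing}
\Phi\big((v,w), (v',w')\big) = \sum_{x} v_x \, r_x(v',w') + \sum_x w_x v'_{\tau x}.
\end{equation}
For $z \in I$, let $\cT_z \subset \Lambda_+$ be the smallest set which contains $0$
and is closed under the operations
\begin{equation}
\label{eq-expansion}
u \longmapsto u + \sum_{x \in Y} \max\{ r_x(u, e_z), 0 \} \, e_x ,
\qquad Y \subset I \text{ finite}.
\end{equation}
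In the cases that arise in the representation theory of quantum affine algebras,
the pairs $(v,w)$ with $\fM(v,w)$ nonempty form a monoid which is its own dual with
respect to $\Phi$.

\begin{theorem}
\label{theorem-inequalities}
Assume that $\Gamma$ has no oriented cycles, or that $Q$ is of type ADE. For
$v \in \Lambda$ and $w \in \Lambda_+$, the following are equivalent:
\begin{enumerate}
\item \label{ineq-1} $v \in \Sigma(w)$.
\item \label{ineq-2} $\Phi((v,w),(v',w')) \geq 0$ for all $w' \in \Lambda_+$ and
$v' \in \Sigma(w')$.
\item \label{ineq-3} $\Phi((v,w),(u,e_z)) \geq 0$ for all $z \in I$ and
$u \in \Sigma(e_z)$.
\item \label{ineq-4} $\Phi((v,w),(u,e_z)) \geq 0$ for all $z \in I$ and
$u \in \cT_z$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis holds for the graded quiver varieties of every quiver, taking
$G = \bZ$ and all arrows in degree $1$, and for the cyclic quiver varieties of type
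ADE. It cannot be omitted; see Example~\ref{example-rows}.
\end{remark}

Suppose now that $Q$ is of type ADE, $G = \bZ$, and all arrows have degree $1$.
Then $\Sigma(w)$ indexes the monomials in the $q$-character of a standard module
over the quantum loop algebra \cite{Nak01, Nak04}. It also indexes the elements of
a \emph{product monomial crystal} $\cB(R)$ \cite{KTWWY}. Kamnitzer, Tingley,
Webster, Weekes, and Yacobi introduced a system of linear inequalities on monomials,
called \emph{$R$-regularity}. They conjectured that it characterizes $\cB(R)$, and
proved this in type A \cite[\S6]{KTWWY}. We recall the definitions in
\S\ref{section-monomials}.

\begin{theorem}
\label{theorem-monomials}
Let $\mathfrak{g}$ be a simple Lie algebra of type ADE.
\begin{enumerate}
\item \label{mon-1} A monomial $y_R z_S^{-1}$ belongs to the product monomial
crystal $\cB(R)$ if and only if it is $R$-regular.
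\item \label{mon-2} Let $q$ not be a root of unity. Divide the $q$-character of a
standard module over $U_q(L\mathfrak{g})$ by its highest monomial, and regard the
result as a polynomial in the inverses of the root monomials. Then every lattice
point of its Newton polytope occurs with nonzero coefficient.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{KTWWY2}, the crystal $\cB(R)$ parameterizes the highest weights of the
truncated shifted Yangians with parameters $R$. So part~\eqref{mon-1} describes
these highest weights by linear inequalities.
\end{remark}

For the quiver with one vertex and one loop, Theorem~\ref{theorem-saturation}
becomes a statement about multigraded Hilbert schemes of points in the plane.

\begin{theorem}
\label{theorem-hilbert}
Grade $\bC[s,t]$ by an abelian group so that $s$ and $t$ are homogeneous. If a
convex combination of Hilbert functions of homogeneous ideals of finite colength
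takes integer values, then it is the Hilbert function of such an ideal.
\end{theorem}

\subsection{The nonemptiness criterion}

All of the above results come from a single criterion, which holds for any grading.
It has two steps. The first reduces the problem to \emph{dominant} pairs $(v,w)$,
that is, those with $r_x(v,w) \geq 0$ for all $x \in I$.

\begin{definition}
\label{definition-descent}
A \emph{descent set} for $(v,w)$ is a nonempty subset $X \subset I$ such that:
\begin{enumerate}
\item \label{desc-1} $r_x(v,w) < 0$ for all $x \in X$;
\item \label{desc-2} no arrow of $\Gamma$ has both ends in $X$;
\item \label{desc-3} for each $x \in X$, either $\tau x \in X$ or
$r_{\tau x}(v,w) \geq 0$.
\end{enumerate}
Such a set is finite, and we put
$v^X = v + \sum_{x \in X} r_x(v,w) \, e_{\tau x}$.
\end{definition}

The second step lists the obstructions for a dominant pair. They are indexed by the
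following subsets of $I$.

\begin{definition}
\label{definition-admissible}
A nonempty finite subset $J \subset I$ is \emph{admissible} if it is the support of
some $\gamma \in \Lambda_+$ with $r_x(\gamma, 0) \geq 0$ for all $x \in J$. In this
case, define integers $m^J_n(x,z)$ for $x, z \in I$ by $m^J_{-1}(x,z) = 0$,
$m^J_0(x,z) = \delta_{xz}$, and
\begin{equation}
\label{eq-recursion}
m^J_{n+1}(x,z) =
\begin{cases}
\sum_{a \colon x \to y} m^J_n(y,z) - m^J_{n-1}(\tau x, z) & \text{if } x \in J, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
They are nonnegative by Proposition~\ref{proposition-exact}, and we set
$m^J(x,z) = \sum_{n} m^J_n(x,z) \in \bZ_{\geq 0} \cup \{\infty\}$.
\end{definition}

\begin{theorem}
\label{theorem-criterion}
Let $Q$ be any finite quiver with any grading, and let $v, w \in \Lambda_+$.
\begin{enumerate}
\item \label{crit-1} If $(v,w)$ is not dominant, then it has a descent set. For any
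descent set $X$, we have $v \in \Sigma(w)$ if and only if $v^X \in \Sigma(w)$.
\item \label{crit-2} If $(v,w)$ is dominant, then $v \in \Sigma(w)$ if and only if
\begin{equation}
\label{eq-J-inequality}
v_x \leq \sum_{z \in J} m^J(x,z) \, w_z + \sum_{z \notin J} m^J(x,z) \, v_z
\end{equation}
for every admissible $J \subset \supp(v)$ and every $x \in J$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem decides nonemptiness in finitely many steps. Each descent lowers the
sum of the entries of $v$, so one reaches either a vector with a negative entry or
a dominant pair. There are then finitely many
inequalities~\eqref{eq-J-inequality}, and their coefficients are the values at
$t = 1$ of the rational functions $\sum_n m^J_n(x,z) t^n$.
\end{remark}

The main point is part~\eqref{crit-2}. We try to build a point of $\fM(v,w)$ by
adding one dimension at a time. If the process stops at some $v' \neq v$, then
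dominance forces $J = \supp(v - v')$ to be admissible. We show that admissibility
makes the largest quotient supported on $J$ of an indecomposable projective module
have projective dimension at most $1$. This yields~\eqref{eq-J-inequality} for
every point of every $\fM(v,w)$, with equality for those which cannot be enlarged
along $J$. Since the right-hand side is the same for $v$ and $v'$, the inequality
fails for $v$.

\subsection{Further directions}

We treat only Nakajima's stability condition and abelian gradings. It would be
interesting to know whether saturation persists for other stability chambers, and
for nonabelian groups such as arbitrary finite subgroups of $\GL_2(\bC)$ acting on
Hilbert schemes of the plane. We also do not know whether
Theorem~\ref{theorem-monomials}\eqref{mon-2} holds for simple modules, or outside
simply laced type.

\subsection{Related work}

The closest earlier work is \cite{KTWWY}, where the inequalities of
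Theorem~\ref{theorem-inequalities}\eqref{ineq-3} originate in the case of graded
quiver varieties of type ADE. The $q$-characters of fundamental modules, and hence
of standard modules, can be computed one at a time by the algorithms of
\cite{FM, Nak04}, and Gibson \cite{Gibson} found a Demazure-type formula for the
character of $\cB(R)$. The extremal monomial property, conjectured by Frenkel and
Hernandez and proved by Negu\c{t} \cite{Negut}, gives necessary conditions on the
monomials of a $q$-character which are indexed by the Weyl group.

Saturation theorems go back to Knutson and Tao \cite{KT} and, for quivers without
relations, to Schofield \cite{Schofield} and Derksen and Weyman \cite{DW}. Fei
\cite{Fei} studied the saturation of $F$-polynomials, proving it for general
representations of acyclic quivers; see \cite{LP} for cluster variables. The idea
of bounding dimension vectors of submodules by means of projective presentations,
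which underlies~\eqref{eq-J-inequality}, is developed in \cite{Fei-tropical}.

Multigraded Hilbert schemes of the plane are smooth and irreducible when nonempty,
by Evain \cite{Evain} and Maclagan and Smith \cite{MS}. For the standard grading,
their nonemptiness is governed by Macaulay's theorem, which we recover in
Example~\ref{example-macaulay}.

As for the ingredients, the modifications in Lemma~\ref{lemma-hecke} and the
complex in Lemma~\ref{lemma-pairing} are due to Nakajima \cite{Nak98, Nak01}.
Proposition~\ref{proposition-exact} is related to Iyama's results linking additive
functions on translation quivers to the exactness of meshes \cite{Iyama}, and to
the Hilbert series formula for non-Dynkin preprojective algebras \cite{EE}. We give
direct proofs of all three statements.

\subsection{Organization of the paper}

In \S\ref{section-modules} we translate the problem into one about nilpotent
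modules and describe how to modify them. In \S\ref{section-admissible} we study
admissible sets. In \S\ref{section-nonemptiness} we prove
Theorems~\ref{theorem-criterion}, \ref{theorem-saturation},
and~\ref{theorem-inequalities}. The last two sections contain the applications:
\S\ref{section-monomials} concerns monomial crystals and $q$-characters, and
\S\ref{section-hilbert} concerns Hilbert functions.

\subsection{Conventions}

A sum indexed by $a \colon x \to y$ runs over the arrows of $\Gamma$, with the end
that is already specified held fixed and the other end varying. Paths are composed
from right to left. We write $|v| = \sum_x v_x$, and $v' \leq v$ if
$v - v' \in \Lambda_+$. Dimensions take values in $\bZ_{\geq 0} \cup \{\infty\}$,
and $\infty \cdot 0 = 0$.


\section{Framed modules}
\label{section-modules}

In this section we show that nonemptiness is detected by nilpotent modules, and we
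record the elementary operations on them. We fix a quiver $Q$ with a grading. Note
that $a \mapsto a^*$ is a bijection on the arrows of $\Gamma$ which satisfies
\begin{equation*}
a^{**} = \tau a, \qquad \varepsilon(a^*) = -\varepsilon(a).
\end{equation*}
It matches the arrows starting at $x$ with those ending at $\tau x$, and the arrows
ending at $y$ with those starting at $y$.

\subsection{Nilpotent modules}

A \emph{module} $E$ consists of vector spaces $E_x$ for $x \in I$ and linear maps
$E_a \colon E_x \to E_y$ for $a \colon x \to y$, satisfying the \emph{mesh
relations}
\begin{equation}
\label{eq-mesh}
\sum_{a \colon x \to y} \varepsilon(a) E_{a^*} E_a = 0 \quad \text{for all } x \in I.
\end{equation}
It is \emph{nilpotent} if all sufficiently long paths act by zero. Given a module
$E$ and a graded linear map $\jmath \colon E \to W$, there is for each $x \in I$ a
complex
\begin{equation}
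\label{eq-complex}
E_x \xrightarrow{\ \alpha_x\ } \Big( \bigoplus_{a \colon x \to y} E_y \Big) \oplus W_x
\xrightarrow{\ \beta_x\ } E_{\tau x}.
\end{equation}
Here $\alpha_x = ((E_a)_a, \jmath_x)$, while $\beta_x$ has components
$\varepsilon(a) E_{a^*}$ and is zero on $W_x$.

\begin{definition}
A \emph{framed module} of class $(v,w)$ is a nilpotent module $E$ of dimension
vector $v \in \Lambda_+$, together with a graded map $\jmath \colon E \to W$ to a
space of dimension vector $w \in \Lambda_+$, such that every $\alpha_x$ is
injective.
\end{definition}

Every nonzero submodule of a nilpotent module contains a nonzero vector killed by
all arrows. So the injectivity of the $\alpha_x$ says exactly that $\ker \jmath$
contains no nonzero submodule.

\begin{lemma}
\label{lemma-nilpotent}
We have $v \in \Sigma(w)$ if and only if there is a framed module of class $(v,w)$.
\end{lemma}

\begin{proof}
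A framed module is a stable triple with $\iota = 0$. Conversely, let
$(B, \iota, \jmath)$ be a stable triple. For $n \geq 0$, let $F^n \subset V$ be the
graded subspace of vectors killed by $\jmath B_p$ for all paths $p$ of length less
than $n$. Then $F^0 = V$, $F^1 = \ker \jmath$, and $B_a F^{n+1} \subset F^n$. By
stability, $F^n = 0$ for large $n$.

Set $E = \bigoplus_{n \geq 0} F^n/F^{n+1}$. The $B_a$ induce maps $E_a$ which lower
$n$ by one and vanish for $n = 0$. The mesh relations hold on the summands with
$n \geq 2$ by~\eqref{eq-moment}, because $\jmath$ vanishes on $F^n$, and they hold
trivially for $n \leq 1$. So $E$ is a nilpotent module.

The map $\jmath$ induces an injection $F^0/F^1 \to W$, which we extend by zero to
$E$. If $n \geq 1$ and $\xi \in F^n$ satisfies $B_a \xi \in F^n$ for all $a$, then
$\xi \in F^{n+1}$. Hence every $\alpha_x$ is injective.
\end{proof}

\subsection{Modifications}

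For a framed module $E$ of class $(v,w)$, we write
\begin{equation*}
h^1_x(E) = \dim (\ker \beta_x / \im \alpha_x), \qquad h^2_x(E) = \dim \coker \beta_x.
\end{equation*}
Taking the Euler characteristic of~\eqref{eq-complex} gives
\begin{equation}
\label{eq-euler}
h^1_x(E) - h^2_x(E) = r_x(v,w).
\end{equation}

\begin{lemma}
\label{lemma-hecke}
Let $E$ be a framed module of class $(v,w)$, and let $k \in \Lambda_+$.
\begin{enumerate}
\item \label{hecke-down} If $k_x \leq h^2_x(E)$ for all $x$, then
$v - \sum_x k_x e_{\tau x} \in \Sigma(w)$.
\item \label{hecke-up} If $k_x \leq h^1_x(E)$ for all $x$, then
$v + \sum_x k_x e_x \in \Sigma(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\eqref{hecke-down}, choose subspaces $E'_{\tau x} \subset E_{\tau x}$ of
codimension $k_x$ containing $\im \beta_x$. Since $\im \beta_x$ is the sum of the
images of all arrows ending at $\tau x$, they form a submodule. It is framed by the
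restriction of $\jmath$.

For~\eqref{hecke-up}, choose subspaces
$\im \alpha_x \subset E''_x \subset \ker \beta_x$ of dimension $v_x + k_x$, and
regard $E_x$ as a subspace of $E''_x$ via $\alpha_x$. The projections from the
middle term of~\eqref{eq-complex} define maps $E''_x \to E_y \subset E''_y$ and
$E''_x \to W_x$, which extend $E_a$ and $\jmath_x$. They satisfy~\eqref{eq-mesh}
because $E''_x \subset \ker \beta_x$, and they are jointly injective by
construction. All arrows send $E''$ into $E$, so $E''$ is nilpotent.
\end{proof}

When no enlargement along a set of vertices is possible, we get an extension
property.

\begin{lemma}
\label{lemma-extension}
Let $J \subset I$, and let $E$ be a framed module with $h^1_x(E) = 0$ for all
$x \in J$. Let $L' \subset L$ be modules such that $L/L'$ is finite-dimensional,
nilpotent, and supported on $J$. Let $f' \colon L' \to E$ be a homomorphism, and let
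$\ell \colon L \to W$ be a graded linear map with $\ell|_{L'} = \jmath f'$. Then
$f'$ extends to a homomorphism $f \colon L \to E$ with $\jmath f = \ell$.
\end{lemma}

\begin{proof}
By induction we may assume $L = L' \oplus \bC \xi$ as a vector space, where
$\xi \in L_x$ for some $x \in J$ and all arrows send $\xi$ into $L'$. The mesh
relation for $L$ shows that
\begin{equation*}
\big( (f'(L_a \xi))_a, \, \ell(\xi) \big) \in \ker \beta_x .
\end{equation*}
So this element equals $\alpha_x(\eta)$ for some $\eta \in E_x$, and we set
$f(\xi) = \eta$.
\end{proof}

\subsection{The pairing}

Reindexing the sum over arrows in~\eqref{eq-pairing} by $a \mapsto a^*$ gives a
second formula for $\Phi$:
\begin{equation}
\label{eq-pairing-2}
\Phi\big((v,w),(v',w')\big) = \sum_x r_x(v,w) \, v'_{\tau x} + \sum_x v_x w'_x .
\end{equation}

\begin{lemma}
\label{lemma-pairing}
If $v \in \Sigma(w)$ and $v' \in \Sigma(w')$, then $\Phi((v,w),(v',w')) \geq 0$.
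\end{lemma}

\begin{proof}
Let $(E, \jmath)$ and $(E', \jmath')$ be framed modules of these classes. Set
\begin{align*}
C^0 & = \bigoplus_x \Hom(E_x, E'_x), \qquad C^2 = \bigoplus_x \Hom(E_x, E'_{\tau x}), \\
C^1 & = \bigoplus_x \Big( \bigoplus_{a \colon x \to y} \Hom(E_x, E'_y)
\oplus \Hom(E_x, W'_x) \oplus \Hom(W_x, E'_{\tau x}) \Big),
\end{align*}
and define $d^0 \colon C^0 \to C^1$ and $d^1 \colon C^1 \to C^2$ by
\begin{align*}
d^0(f) & = \big( (E'_a f_x - f_y E_a)_a, \ \jmath' f, \ 0 \big), \\
d^1(g, \lambda, \mu)_x & = \sum_{a \colon x \to y} \varepsilon(a)
\big( E'_{a^*} g_a + g_{a^*} E_a \big) + \mu_x \jmath_x .
\end{align*}
The mesh relations give $d^1 d^0 = 0$. The pairing in question equals
$\dim C^1 - \dim C^0 - \dim C^2$, so it suffices to show that $d^0$ is injective and
$d^1$ is surjective.

An element of $\ker d^0$ is a homomorphism $E \to E'$ with image in $\ker \jmath'$,
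and hence vanishes. Under the trace pairing, a functional on $C^2$ that kills
$\im d^1$ is a family of maps $\varphi_x \colon E'_{\tau x} \to E_x$. The
coefficient of $\mu_x$ gives $\jmath_x \varphi_x = 0$, and the coefficient of
$g_{a^*}$ gives $E_a \varphi_x = \varphi_y E'_{\tau a}$ for $a \colon x \to y$. Thus
the image of $\varphi$ is a submodule of $E$ contained in $\ker \jmath$, and
$\varphi = 0$.
\end{proof}


\section{Admissible sets}
\label{section-admissible}

In this section we prove the inequalities~\eqref{eq-J-inequality} and give a
condition under which they are equalities. We fix an admissible set $J$, together
with a vector $\gamma$ as in Definition~\ref{definition-admissible}.

\subsection{Truncated mesh algebras}

Let $\Pi$ be the path algebra of $\Gamma$ modulo the mesh relations, and let $\Pi_J$
be its quotient by the ideal generated by the arrows whose source is not in $J$. We
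write $\Pi(x,z)$ and $\Pi_J(x,z)$ for the spans of the paths from $x$ to $z$. They
are graded by length, with finite-dimensional graded pieces.

The algebra $\Pi_J$ is generated by the arrows starting in $J$, subject to one mesh
relation for each vertex of $J$. Sorting paths by their first arrow gives, for
$x \in J$, $z \in I$, and $n \geq 0$, an exact sequence
\begin{equation}
\label{eq-first-arrow}
\Pi_J(\tau x, z)_{n-1} \longrightarrow \bigoplus_{a \colon x \to y} \Pi_J(y,z)_n
\longrightarrow \Pi_J(x,z)_{n+1} \longrightarrow 0 ,
\end{equation}
with maps $p \mapsto (\varepsilon(a) p a^*)_a$ and $(p_a)_a \mapsto \sum_a p_a a$.
Sorting by the last arrow gives, for $x, y \in I$ and $n \geq 0$, an exact sequence
\begin{equation}
\label{eq-last-arrow}
\Pi_J(x,y)_{n-1} \longrightarrow
\bigoplus_{\substack{a \colon y \to y' \\ y' \in J}} \Pi_J(x,y')_n
\longrightarrow \Pi_J(x, \tau y)_{n+1} \longrightarrow 0 ,
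\end{equation}
with maps $p \mapsto (ap)_a$ and $(p_a)_a \mapsto \sum_a \varepsilon(a) a^* p_a$. The
first map in~\eqref{eq-last-arrow} is zero if $y \notin J$.

Admissibility enters through the following construction.

\begin{lemma}
\label{lemma-test}
There is a module $M = \bigoplus_{n \geq -1} M_n$, with arrows lowering $n$ by one,
such that $\dim M_n(x) = \gamma_x$ for all $n \geq -1$ and $x \in I$, and such that
\begin{equation*}
(M_a)_a \colon M_n(x) \longrightarrow \bigoplus_{a \colon x \to y} M_{n-1}(y)
\end{equation*}
is injective for all $n \geq 0$ and $x \in I$.
\end{lemma}

\begin{proof}
Set $M_{-2} = 0$ and $M_{-1}(x) = \bC^{\gamma_x}$. Let $n \geq 0$ and suppose the
lower pieces have been constructed. For $x \notin J$, set $M_n(x) = 0$. For
$x \in J$, the kernel of
\begin{equation*}
\sum_a \varepsilon(a) M_{a^*} \colon \bigoplus_{a \colon x \to y} M_{n-1}(y)
\longrightarrow M_{n-2}(\tau x)
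\end{equation*}
has dimension at least $\gamma_x + r_x(\gamma, 0) \geq \gamma_x$. Let $M_n(x)$ be a
subspace of it of dimension $\gamma_x$, and let the arrows act by the projections.
\end{proof}

\begin{proposition}
\label{proposition-exact}
Let $J$ be admissible.
\begin{enumerate}
\item \label{exact-1} We have $\dim \Pi_J(x,z)_n = m^J_n(x,z)$ for all $x, z \in I$
and $n \geq 0$.
\item \label{exact-2} If $y \in J$, then the first map in~\eqref{eq-last-arrow} is
injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $z \in I$ and set $D_n(x) = \Pi_J(x,z)_n^\vee$. An arrow $a \colon x \to y$ acts
by the map $D_a \colon D_{n+1}(x) \to D_n(y)$ dual to $p \mapsto pa$.
By~\eqref{eq-first-arrow}, for $x \in J$ and $n \geq 0$ the sequence
\begin{equation}
\label{eq-dual}
0 \longrightarrow D_{n+1}(x) \xrightarrow{\ \alpha\ }
\bigoplus_{a \colon x \to y} D_n(y) \xrightarrow{\ \beta\ } D_{n-1}(\tau x)
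\end{equation}
is exact, where $\alpha = (D_a)_a$ and $\beta = \sum_a \varepsilon(a) D_{a^*}$. In
view of~\eqref{eq-recursion}, part~\eqref{exact-1} follows once we show that $\beta$
is always surjective.

Suppose that for some $x_0 \in J$ and $n_0 \geq 0$ the map $\beta$ with target
$D_{n_0}(\tau x_0)$ is not surjective. We will construct linear maps
$\varphi_n(x) \colon D_n(\tau x) \to M_n(x)$ for $n \geq -1$ and $x \in I$, not all
zero, such that for all $n \geq 0$
\begin{equation}
\label{eq-intertwine}
\varphi_{n-1}(y) \, D_{\tau a} = M_a \, \varphi_n(x)
\quad \text{for every arrow } a \colon x \to y .
\end{equation}
This is a contradiction. Indeed, $\varphi_{-1} = 0$ because $D_{-1} = 0$, and
then~\eqref{eq-intertwine} and Lemma~\ref{lemma-test} give $\varphi_n = 0$ for all
$n$ by induction.

As $\gamma_{x_0} > 0$, we can choose a nonzero map $\varphi_{n_0}(x_0)$ vanishing on
the image of $\beta$, that is, on the images of all arrows ending at $\tau x_0$. Set
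all other $\varphi_n(x)$ with $n \geq n_0$ equal to zero.
Then~\eqref{eq-intertwine} holds for $n > n_0$.

Now let $0 \leq n \leq n_0$. Assume that $\varphi_n$ and $\varphi_{n+1}$ are defined
and that~\eqref{eq-intertwine} holds for $n+1$. We define $\varphi_{n-1}(y)$ for each
$y$. If $y \notin J$, then $M_{n-1}(y) = 0$ and there is nothing to do. If
$y \in J$, the arrows starting at $y$ are the $a^*$ for $a \colon x \to y$, so the
sequence~\eqref{eq-dual} at $y$ reads
\begin{equation*}
0 \longrightarrow D_{n+1}(y) \xrightarrow{\ \alpha\ }
\bigoplus_{a \colon x \to y} D_n(\tau x) \xrightarrow{\ \beta\ } D_{n-1}(\tau y),
\end{equation*}
with $\alpha = (D_{a^*})_a$ and $\beta = \sum_a \varepsilon(a^*) D_{\tau a}$.
Condition~\eqref{eq-intertwine} for the arrows ending at $y$ says that
$\varphi_{n-1}(y) \beta = \psi$, where $\psi$ is the map on the middle term with
components $\varepsilon(a^*) M_a \varphi_n(x)$. By exactness, a solution exists if
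$\psi \alpha = 0$. Write $a = b^*$ with $b \colon \tau^{-1} y \to x$, so that
$a^* = \tau b$ and $\varepsilon(a^*) = \varepsilon(b)$. Using~\eqref{eq-intertwine}
for $n+1$ and the mesh relation for $M$, we find
\begin{equation*}
\psi \alpha
= \sum_{b \colon \tau^{-1} y \to x} \varepsilon(b) M_{b^*} \varphi_n(x) D_{\tau b}
= \sum_{b \colon \tau^{-1} y \to x} \varepsilon(b) M_{b^*} M_b \,
\varphi_{n+1}(\tau^{-1} y) = 0 .
\end{equation*}
This completes the construction and proves~\eqref{exact-1}.

For~\eqref{exact-2}, define matrices $\Theta$ and $T$ indexed by $I$ as follows. For
$x \in J$, let $\Theta_{xy}$ be the number of arrows $x \to y$ and let
$T_{xy} = \delta_{\tau x, y}$; all other rows are zero. Both matrices have finitely
many nonzero entries. By~\eqref{exact-1}, the matrix $A(t)$ of Hilbert series of the
spaces $\Pi_J(x,z)$ satisfies $(1 - t\Theta + t^2 T) A(t) = 1$. Since
$1 - t\Theta + t^2 T$ is invertible over $\bZ[[t]]$, we also have
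$A(t)(1 - t\Theta + t^2 T) = 1$. For $y \in J$, the coefficient of $t^{n+1}$ in the
$(x, \tau y)$ entry of this identity says that the alternating sum of the dimensions
in~\eqref{eq-last-arrow} is zero. Hence the first map is injective.
\end{proof}

\begin{corollary}
\label{corollary-no-admissible}
If $\Gamma$ has no oriented cycles, or if $Q$ is of type ADE, then there are no
admissible sets.
\end{corollary}

\begin{proof}
Let $J$ be admissible and $x \in J$. By
Proposition~\ref{proposition-exact}\eqref{exact-2} and induction on the length, there
are arbitrarily long paths which start at $x$, stay in the finite set $J$, and are
nonzero in $\Pi$. In particular, $\Gamma$ has an oriented cycle. Moreover,
$\bigoplus_z \Pi(x,z)$ is an indecomposable projective module over the ordinary
preprojective algebra of $Q$. That algebra is therefore infinite-dimensional, so $Q$
is not of type ADE.
\end{proof}

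\subsection{The inequality attached to an admissible set}

Fix $x \in J$. Let $P = \Pi(x,-)$ be the projective module at $x$, so that
$\Hom(P,E) = E_x$ for every module $E$. Let $K \subset P$ be the submodule spanned by
the paths that visit a vertex outside $J$, and set $N = P/K$. These modules are
graded by length. We have $N_z = \Pi_J(x,z)$ for $z \in J$, and $N_z = 0$ otherwise.

\begin{lemma}
\label{lemma-projective}
The module $K$ is a direct sum of projective modules $\Pi(z,-)$ on homogeneous
generators, with $m^J(x,z)$ summands for each $z \notin J$ and none for $z \in J$.
\end{lemma}

\begin{proof}
The graded module $N$ is bounded below and finite-dimensional in each degree, so it
has a minimal graded projective resolution, which begins with $P \to N$. The
multiplicity of $\Pi(z,-)$ in its $k$-th term is $\dim \Tor_k^{\Pi}(S_z, N)$, where
$S_z$ is the simple right module at $z$.

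Write $z = \tau y$. Sorting paths by their last arrow shows that a projective
resolution of $S_z$ begins with
\begin{equation*}
\Pi(-,y) \longrightarrow \bigoplus_{a \colon y \to y'} \Pi(-,y')
\longrightarrow \Pi(-,z) \longrightarrow S_z \longrightarrow 0 .
\end{equation*}
Tensoring the three projective terms with $N$ gives the complex
\begin{equation*}
N_y \longrightarrow \bigoplus_{a \colon y \to y'} N_{y'} \longrightarrow N_z .
\end{equation*}
Its first map is injective, by Proposition~\ref{proposition-exact}\eqref{exact-2} if
$y \in J$ and trivially otherwise. As $\Tor_2^{\Pi}(S_z,N)$ is a quotient of the
kernel of this map, it vanishes for all $z$. Hence $K$ is projective.

The middle homology of the complex is $\Tor_1^{\Pi}(S_z, N)$.
By~\eqref{eq-last-arrow}, it is zero if $z \in J$ and equals $\Pi_J(x,z)$ if
$z \notin J$. We conclude by Proposition~\ref{proposition-exact}\eqref{exact-1}.
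\end{proof}

\begin{proposition}
\label{proposition-bound}
Let $J$ be admissible, let $x \in J$, and let $E$ be a framed module of class
$(v,w)$.
\begin{enumerate}
\item \label{bound-1} The inequality~\eqref{eq-J-inequality} holds.
\item \label{bound-2} If $h^1_y(E) = 0$ for all $y \in J$, then it is an equality.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a splitting $P = K \oplus N$ of vector spaces, compatible with the vertices
and with the grading by length. Consider the linear map
\begin{equation*}
\rho \colon E_x = \Hom(P,E) \longrightarrow
U \coloneqq \Hom(K,E) \oplus \bigoplus_{z \in J} \Hom_{\bC}(N_z, W_z),
\qquad f \longmapsto (f|_K, \ \jmath f|_N).
\end{equation*}
By Lemma~\ref{lemma-projective} and
Proposition~\ref{proposition-exact}\eqref{exact-1}, the dimension of $U$ is the
right-hand side of~\eqref{eq-J-inequality}. If $\rho(f) = 0$, then the image of $f$
is a submodule of $\ker \jmath$, so $f = 0$. This proves~\eqref{bound-1}.

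Let $U_0 \subset U$ consist of the pairs $(f', \ell)$ that vanish in all sufficiently
large degrees. Since $E$ is nilpotent, a homomorphism $K \to E$ has this property
whenever it is nonzero on only finitely many of the generators from
Lemma~\ref{lemma-projective}. Hence $\dim U_0 = \dim U$, both being possibly
infinite.

Assume that $h^1_y(E) = 0$ for all $y \in J$, and let $(f', \ell) \in U_0$ vanish in
degrees at least $n$. Apply Lemma~\ref{lemma-extension} to
$K/K_{\geq n} \subset P/P_{\geq n}$, with the homomorphism $f'$ and the linear map
$\jmath f' \oplus \ell$. We obtain $f$ with $\rho(f) = (f', \ell)$. Therefore
$v_x \geq \dim U_0$, which proves~\eqref{bound-2}.
\end{proof}


\section{Nonemptiness}
\label{section-nonemptiness}

In this section we prove the criterion, and then derive from it the saturation
theorem and the description by inequalities.

\subsection{Descent}

\begin{lemma}
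\label{lemma-descent-exists}
If $v, w \in \Lambda_+$ and $(v,w)$ is not dominant, then it has a descent set.
\end{lemma}

\begin{proof}
Write $r_x = r_x(v,w)$. The set of $x$ with $r_x < 0$ is finite and nonempty.

Suppose first that $r_x < 0 \leq r_{\tau x}$ for some $x$. If there were a loop $a$
at $x$, then $a$ and $a^*$ would be distinct arrows starting at $x$ and ending at $x$
and $\tau x$ respectively, which would give $r_x \geq 0$. So $\{x\}$ is a descent
set.

Otherwise, there is a finite $\tau$-orbit $X$ on which $r$ is negative. Suppose an
arrow $(h,g)$ has both ends in $X$. Then $h$ is a loop in the double of $Q$, and
$\deg h$ and $\deg \bar h$ are multiples of $\hbar$. The arrows over $h$ and those
over $\bar h$ thus define two permutations of $X$, and
\begin{equation*}
\sum_{x \in X} r_x \geq 2 \sum_{x \in X} v_x - \sum_{x \in X} (v_x + v_{\tau x}) = 0 .
\end{equation*}
This is absurd, so $X$ is a descent set.
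\end{proof}

\begin{lemma}
\label{lemma-descent}
Let $X$ be a descent set for $(v,w)$. Then $v \in \Sigma(w)$ if and only if
$v^X \in \Sigma(w)$.
\end{lemma}

\begin{proof}
Set $k_x = -r_x(v,w)$ for $x \in X$ and $k_x = 0$ otherwise, so that
$v^X = v - \sum_x k_x e_{\tau x}$. If $E$ is a framed module of class $(v,w)$, then
$h^2_x(E) \geq k_x$ by~\eqref{eq-euler}. Hence $v^X \in \Sigma(w)$ by
Lemma~\ref{lemma-hecke}\eqref{hecke-down}.

Conversely, let $E'$ be a framed module of class $(v^X,w)$. For $x \in X$ we have
\begin{equation*}
r_{\tau x}(v^X, w)
= r_{\tau x}(v,w) + k_{\tau x} + k_x - \sum_{a \colon x \to y} k_y .
\end{equation*}
The last sum vanishes by Definition~\ref{definition-descent}\eqref{desc-2}, and
$r_{\tau x}(v,w) + k_{\tau x} \geq 0$ by
Definition~\ref{definition-descent}\eqref{desc-3}. So $h^1_{\tau x}(E') \geq k_x$
by~\eqref{eq-euler}, and $v \in \Sigma(w)$ by
Lemma~\ref{lemma-hecke}\eqref{hecke-up}.
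\end{proof}

\subsection{Proof of Theorem~\ref{theorem-criterion}}

Part~\eqref{crit-1} is the combination of Lemmas~\ref{lemma-descent-exists}
and~\ref{lemma-descent}. In part~\eqref{crit-2}, the inequalities are necessary by
Proposition~\ref{proposition-bound}\eqref{bound-1}.

Assume that $(v,w)$ is dominant and $v \notin \Sigma(w)$. Since $0 \in \Sigma(w)$, we
can choose a maximal $v' \in \Sigma(w)$ with $v' \leq v$. Let $E'$ be a framed module
of class $(v',w)$. Set $\gamma = v - v'$ and $J = \supp(\gamma)$, which is a nonempty
subset of $\supp(v)$.

By maximality and Lemma~\ref{lemma-hecke}\eqref{hecke-up}, we have $h^1_x(E') = 0$
for all $x \in J$. For such $x$, equation~\eqref{eq-euler} gives
$r_x(v',w) \leq 0$, and hence
\begin{equation*}
r_x(\gamma, 0) = r_x(v,w) - r_x(v',w) \geq 0 .
\end{equation*}
Thus $J$ is admissible. As $v$ and $v'$ agree outside $J$,
Proposition~\ref{proposition-bound}\eqref{bound-2} shows that for every $x \in J$
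\begin{equation*}
v_x > v'_x = \sum_{z \in J} m^J(x,z) \, w_z + \sum_{z \notin J} m^J(x,z) \, v_z .
\end{equation*}
So~\eqref{eq-J-inequality} fails. \qed

\subsection{Proof of Theorem~\ref{theorem-saturation}}

We prove~\eqref{sat-1} by induction on $|v|$. Assume $kv \in \Sigma(kw)$. If $(v,w)$
is dominant, then so is $(kv,kw)$, and the inequalities~\eqref{eq-J-inequality} for
the two pairs are equivalent. Hence $v \in \Sigma(w)$ by
Theorem~\ref{theorem-criterion}\eqref{crit-2}.

If $(v,w)$ is not dominant, let $X$ be a descent set. It is also a descent set for
$(kv,kw)$, and $(kv)^X = k v^X$. By Lemma~\ref{lemma-descent} we have
$k v^X \in \Sigma(kw)$, and in particular $v^X \in \Lambda_+$. Since $|v^X| < |v|$,
induction gives $v^X \in \Sigma(w)$. Applying Lemma~\ref{lemma-descent} again, we get
$v \in \Sigma(w)$.

For~\eqref{sat-2}, let $v \in \Lambda$ lie in the convex hull of $\Sigma(w)$. It is
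then a convex combination of finitely many elements of $\Sigma(w)$ with rational
coefficients, so $kv = v^1 + \dots + v^k$ for some $k \geq 1$ and
$v^i \in \Sigma(w)$. A direct sum of framed modules of classes $(v^i, w)$ is a framed
module of class $(kv,kw)$, and we conclude by~\eqref{sat-1}. \qed

\subsection{Proof of Theorem~\ref{theorem-inequalities}}

Lemma~\ref{lemma-pairing} shows that \eqref{ineq-1} implies \eqref{ineq-2}, and
\eqref{ineq-3} is a special case of \eqref{ineq-2}. By~\eqref{eq-euler} and
Lemma~\ref{lemma-hecke}\eqref{hecke-up}, the set $\Sigma(e_z)$ is closed under the
operations~\eqref{eq-expansion}. Hence $\cT_z \subset \Sigma(e_z)$, and
\eqref{ineq-3} implies \eqref{ineq-4}.

Assume~\eqref{ineq-4}. Taking $u = 0$ gives $v_z \geq 0$ for all $z$, so
$v \in \Lambda_+$. We prove that $v \in \Sigma(w)$ by induction on $|v|$. If $(v,w)$
is dominant, this follows from Theorem~\ref{theorem-criterion}\eqref{crit-2} and
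Corollary~\ref{corollary-no-admissible}.

Otherwise, let $X$ be a descent set and put $k_x = -r_x(v,w) > 0$ for $x \in X$. By
induction and Lemma~\ref{lemma-descent}, it suffices to show that $v^X$
satisfies~\eqref{ineq-4}. Given $u \in \cT_z$, set
\begin{equation*}
c_x = r_{\tau x}(u, e_z), \qquad
u' = u + \sum_{x \in X} \max\{c_x, 0\} \, e_{\tau x} \in \cT_z .
\end{equation*}
Using first~\eqref{eq-pairing} and then~\eqref{eq-pairing-2}, we obtain
\begin{align*}
\Phi\big((v^X,w),(u,e_z)\big)
& = \Phi\big((v,w),(u,e_z)\big) - \sum_{x \in X} k_x c_x \\
& \geq \Phi\big((v,w),(u,e_z)\big) - \sum_{x \in X} k_x \max\{c_x, 0\}
= \Phi\big((v,w),(u',e_z)\big) .
\end{align*}
The last quantity is nonnegative by assumption. \qed


\section{Monomial crystals and $q$-characters}
\label{section-monomials}

In this section we prove Theorem~\ref{theorem-monomials}. We take $Q$ to be an
orientation of the Dynkin diagram of $\mathfrak{g}$, with $G = \bZ$, $\hbar = 2$, and
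all arrows in degree $1$.

\subsection{Preparation}

Following \cite{KTWWY}, introduce variables $y_{i,k}$ for $(i,k) \in I$ and the root
monomials
\begin{equation*}
z_{i,k} = y_{i,k} \, y_{i,k+2} \prod_{j \sim i} y_{j,k+1}^{-1} .
\end{equation*}
For collections $R = (R_i)$ and $S = (S_i)$ of finite multisets of integers, write
$y_R = \prod y_{i,k}^{R_i(k)}$ and $z_S = \prod z_{i,k}^{S_i(k)}$, where $R_i(k)$ and
$S_i(k)$ denote multiplicities. We identify $(S,R)$ with the pair $(v,w)$ given by
\begin{equation*}
v_{(i,k)} = S_i(k-2), \qquad w_{(i,k)} = R_i(k).
\end{equation*}
Then the exponent of $y_{i,k}$ in $y_R z_S^{-1}$ is $r_{(i,k)}(v,w)$.

Fix a bipartition of the Dynkin diagram into even and odd vertices. The
\emph{fundamental monomial crystal} $\cB(\varpi_i, n)$ is the crystal generated by
$y_{i,n}$ under Nakajima's crystal operators \cite{Nak03}, for the parity convention
determined by $(i,n)$. When the elements of each $R_i$ have the parity of $i$, the
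\emph{product monomial crystal} is the set of monomials
\begin{equation*}
\cB(R) = \prod_{i} \prod_{n \in R_i} \cB(\varpi_i, n).
\end{equation*}
Assume that $S$ satisfies the same parity condition. For a monomial
$p' = y_{i,n} z_U^{-1} = \prod y_{j,k}^{b_{j,k}}$ in $\cB(\varpi_i,n)$, set
\begin{equation*}
\mathsf{E}_{p'}(y_R z_S^{-1})
= \sum_{j,k} U_j(k) R_j(k+1) + \sum_{j,k} b_{j,k} S_j(k-1).
\end{equation*}
The monomial $y_R z_S^{-1}$ is \emph{$R$-regular} if this number is nonnegative for
all $i$, all $n$ of parity opposite to that of $i$, and all
$p' \in \cB(\varpi_i,n)$ \cite[\S6]{KTWWY}.

We use the following two known results.
\begin{enumerate}
\item[(a)] A monomial $y_R z_S^{-1}$ lies in $\cB(R)$ if and only if $\fM(v,w)$ is
nonempty \cite[\S7]{KTWWY}; the case of a fundamental crystal goes back to
\cite{Nak03}.
\item[(b)] Let $\fL(v,w) \subset \fM(v,w)$ be the projective variety of framed
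modules. Up to conventions for labeling spectral parameters, the standard module
with highest monomial $y_R$ has $q$-character
$\sum_S \dim \mathrm{H}_*(\fL(v,w), \bC) \, y_R z_S^{-1}$ \cite{Nak01, Nak04}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{theorem-monomials}}

Let $p' = y_{i,n} z_U^{-1}$ be as in the definition of regularity. Increasing all of
its second indices by one gives the monomial attached to the pair $(u, e_{(i,n+1)})$,
where $u_{(j,k+2)} = U_j(k-1)$. In particular,
$r_{(j,k)}(u, e_{(i,n+1)}) = b_{j,k-1}$. By~(a), this construction is a bijection
from $\cB(\varpi_i,n)$ to $\Sigma(e_{(i,n+1)})$. By~\eqref{eq-pairing},
\begin{equation*}
\Phi\big((v,w),(u,e_{(i,n+1)})\big)
= \sum_{j,k} S_j(k-2) \, b_{j,k-1} + \sum_{j,k} R_j(k) U_j(k-1)
= \mathsf{E}_{p'}(y_R z_S^{-1}).
\end{equation*}

The quiver $\Gamma$ is the disjoint union of two subquivers, according to whether the
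parities of $i$ and $k$ agree, and $v$ and $w$ are supported on the first. If a
vertex $x$ lies in the second, then so does the support of every
$u \in \Sigma(e_x)$, and $\Phi((v,w),(u,e_x)) = 0$. Therefore $R$-regularity is
precisely condition~\eqref{ineq-3} of Theorem~\ref{theorem-inequalities}. Together
with~(a), that theorem proves~\eqref{mon-1}.

By~(b) and Lemma~\ref{lemma-nilpotent}, the exponent vectors of the normalized
$q$-character of a standard module with spectral parameters in $q^{\bZ}$ form the set
$\Sigma(w)$. In this case~\eqref{mon-2} is
Theorem~\ref{theorem-saturation}\eqref{sat-2}. In general, the normalized
$q$-character is a product of polynomials of this form in disjoint sets of variables,
one for each coset of $q^{\bZ}$ in $\bC^\times$. The assertion for the product
follows from that for the factors. \qed


\section{Multigraded Hilbert functions}
\label{section-hilbert}

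In this section we prove Theorem~\ref{theorem-hilbert} and work out the criterion for
two gradings of the plane.

\subsection{Proof of Theorem~\ref{theorem-hilbert}}

Let $G$ be the grading group of $\bC[s,t]$. Let $Q$ have one vertex and one loop $h$,
and set $\deg h = -\deg s$ and $\deg \bar h = -\deg t$. Then $I = G$, and the mesh
relations say that $h$ and $\bar h$ commute.

If $\fa$ is a homogeneous ideal of finite colength, then the spaces
$V_g = ((\bC[s,t]/\fa)_g)^\vee$ carry the transposes of $s$ and $t$. With $\iota = 0$
and $\jmath$ given by evaluation at $1$, they form a stable triple with $w = e_0$.
Conversely, the dual of a framed module of class $(v,e_0)$ is a graded
$\bC[s,t]$-module generated by one element of degree $0$. So the Hilbert functions
$g \mapsto \dim (\bC[s,t]/\fa)_g$ are exactly the elements of $\Sigma(e_0)$, and the
result follows from Theorem~\ref{theorem-saturation}\eqref{sat-2}. \qed

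\subsection{Examples}

\begin{example}[The standard grading]
\label{example-macaulay}
Let $G = \bZ$ and $\deg s = \deg t = 1$. Then $\Gamma$ has no oriented cycles,
$\tau g = g - 2$, and $r_g(v,w) = w_g + 2v_{g-1} - v_g - v_{g-2}$. The set $\cT_z$
consists of the vectors $u = \sum_{k=0}^{n-1} (k+1) e_{z+k}$ for $n \geq 0$. For
$w = e_0$, the corresponding inequality in Theorem~\ref{theorem-inequalities} is
\begin{equation*}
(n+1) \, v_{z+n} - n \, v_{z+n+1} + u_{-2} \geq 0 .
\end{equation*}
The cases $n = 0$ and $n = 1$ give $v \in \Lambda_+$, $v_g = 0$ for $g < 0$, and
$v_0 \leq 1$. The case $z = -1$ gives $n v_n \leq (n+1) v_{n-1}$. For integer
vectors, this means that $v_n \leq n+1$, and that $v_n \leq v_{n-1}$ as soon as
$v_{n-1} < n$. These are Macaulay's conditions in two variables.
\end{example}

\begin{example}[The grading by rows]
\label{example-rows}
Let $G = \bZ$, $\deg s = 0$, and $\deg t = 1$. Then $\tau g = g - 1$ and
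$r_g(v,w) = w_g$, so every pair in $\Lambda_+ \times \Lambda_+$ is dominant.
By~\eqref{eq-pairing-2}, every such pair satisfies condition~\eqref{ineq-2} of
Theorem~\ref{theorem-inequalities}.

On the other hand, each singleton $J = \{g\}$ is admissible, with
$m^J(g,g) = \infty$, $m^J(g,g-1) = 1$, and $m^J(g,z) = 0$ for all other $z$. For
$w = e_0$, the inequalities~\eqref{eq-J-inequality} for these sets read
$v_g \leq v_{g-1}$ for $g \neq 0$. They say that $v$ is the sequence of row lengths
of a partition. Thus the inequalities attached to admissible sets are needed in
general.
\end{example}


\end{document}
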